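\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{assu}{Assumption}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Conf}{\mathrm{Conf}(\R)}
\newcommand{\ld}{\mathsf{d}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ov}{\overline}

\title{The logarithmic derivative of a determinantal process\\ from the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bufetov, Dymov and Osada found the logarithmic derivative of determinantal processes on $\R$ with integrable projection kernels by differentiating the Radon--Nikodym derivative between two Palm measures. We give an elementary proof of their theorem under the same assumptions. The Cauchy--Schwarz inequality compares the correlation functions of the Palm measures at two points $a$ and $b$. It is an equality at $b=a$, and differentiating it there yields the formula. Neither quasi-invariance nor regularized multiplicative functionals are used.
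\end{abstract}

\section{Introduction}

Consider a point process $\PP$ on the real line, and suppose that one wants to set its particles in diffusive motion while keeping $\PP$ invariant. In the approach of H.~Osada \cite{O} the motion is described by the system
$$
d\xi^i(t)=dB^i(t)+\tfrac12\,\ld\big(\xi^i(t),\{\xi^j(t)\}_{j\ne i}\big)\,dt,
$$
driven by independent Brownian motions $B^i$. The function $\ld$ is the \emph{logarithmic derivative} of $\PP$, defined through integration by parts in the position of one particle. S.~Osada \cite{SO} has recently shown that its existence alone yields a reversible diffusion on the space of configurations.

For the sine, Airy and Bessel processes, $\ld$ was first obtained case by case, as a limit from finite particle systems \cite{O,OT,HO}. Bufetov, Dymov and Osada \cite[Theorem~2.3]{BDO} then gave one formula for a whole class of determinantal processes. These are governed by projections onto subspaces $L\subset L^2(\R)$ in which a function vanishing at $a$ can be divided by $x-a$; for the relation of this property to integrable kernels see \cite{Buf,BR}. Their formula is
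\begin{equation}\label{informal}
\ld(a,X)=\frac{\rho'(a)}{\rho(a)}+\ov S_a(X),
\end{equation}
where $\rho$ is the density of particles and $\ov S_a$ is the sum $\sum_{x\in X}2/(a-x)$, centred under the reduced Palm measure $\PP^a$.

The proof in \cite{BDO} is the only one we know in this generality. It starts from Bufetov's theorem \cite{Buf} that $\PP^a$ and $\PP^b$ are equivalent, the density being a regularization of $\prod_{x\in X}\big((x-b)/(x-a)\big)^2$. One must then exchange the regularization with the derivative in $b$. This requires the $L^{1+\alpha}$-continuity of regularized multiplicative functionals, exponential moments of regularized additive functionals, and a separate treatment of the particles near $a$ and $b$.

Here we prove the same theorem (Theorem~\ref{thm:main} below) without these tools. The idea is already visible for the first correlation function $\rho_1^b$ of $\PP^b$. Let $L^b$ consist of the functions in $L$ that vanish at $b$. By the Cauchy--Schwarz inequality, $\rho^b_1(x)$ is the maximum of $|u(x)|^2/\|u\|^2$ over nonzero $u\in L^b$. Let $e$ be a maximizer of norm one for $b=a$, and put $g_b(y)=(y-b)/(y-a)$. Then $g_be\in L^b$, and so
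$$
g_b(x)^2\rho_1^a(x)\le\rho_1^b(x)\,\|g_be\|^2 .
$$
The two sides agree at $b=a$. Hence so do their derivatives in $b$:
$$
\partial_a\rho_1^a(x)=\rho_1^a(x)\Big(\frac2{a-x}-\int_\R\frac{2}{a-y}\,|e(y)|^2\,dy\Big).
$$
With Gram determinants in place of squared norms, the same argument differentiates every correlation function of $\PP^a$. The resulting identities say that \eqref{informal} is correct when tested against factorial powers of the numbers of particles, and inclusion--exclusion extends this to all bounded test functions.

The inclusion $g_bL^a\subset L^b$ is the observation on which \cite{Buf} is built. The inequality we use is the variational principle for correlation functions, stated for spaces of polynomials by Lubinsky \cite{Lub}; it extends the extremal property of the Christoffel function. Differentiating at a point of equality is the usual envelope argument. The identities obtained are a form of the equilibrium BBGKY hierarchy, which is discussed for the logarithmic interaction in \cite[Appendix~A]{BH}. Our contribution is to combine these ideas into a proof of \eqref{informal}. Beyond the definitions, the only result on determinantal processes that we quote is the Shirai--Takahashi formula \eqref{palm} for the kernel of $\PP^a$.

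Section~\ref{sec:results} contains the statements and Section~\ref{sec:proofs} the proofs. The function $\ov S_a$ is constructed in Appendix~\ref{sec:app}.

\section{Formulation of the results}\label{sec:results}

\subsection{Point processes and their Palm measures}

Let $\Conf$ be the set of locally finite subsets $X\subset\R$. Its Borel $\sigma$-algebra is generated by the functions $\#_B(X)=|X\cap B|$, where $B$ is a bounded Borel set; half-open intervals $B$ already suffice. A point process is a probability measure $\PP$ on $\Conf$. Its correlation functions $\rho_n$, when they exist, are defined by
$$
\E\sum_{\substack{x_1,\dots,x_n\in X\\ \text{distinct}}}f(x_1,\dots,x_n)=\int_{\R^n}f(\x)\rho_n(\x)\,d\x
$$
for bounded Borel $f$ with compact support. We always assume that $\rho:=\rho_1$ exists and is locally integrable. The reduced Campbell measure $\CC$ on $\R\times\Conf$ and the reduced Palm measures $\PP^a$, with expectations $\E^a$, are given by
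$$
\int G\,d\CC=\E\sum_{a\in X}G(a,X\setminus\{a\})=\int_\R\rho(a)\,\E^aG(a,\cdot)\,da,\qquad G\ge0;
$$
see \cite{DVJ}. We write $G\in L^1_{loc}(\CC)$ if $G$ is $\CC$-integrable on $[-T,T]\times\Conf$ for every $T$.

\subsection{The logarithmic derivative}

Let $\mathcal D_0$ be the class of bounded functions $F$ on $\Conf$ that depend only on the particles in some compact set and are smooth functions of their positions.

\begin{defi}[\cite{O,BDO}]
A function $\ld\in L^1_{loc}(\CC)$ is the \emph{logarithmic derivative} of $\PP$ if every $F\in\mathcal D_0$ satisfies
\begin{equation}\label{ibp}
\int\psi'(a)F(X)\,d\CC=-\int\psi(a)F(X)\,\ld(a,X)\,d\CC\qquad\text{for all }\psi\in C_0^\infty(\R).
\end{equation}
\end{defi}

\subsection{Reduction to factorial moments}

Put $N_{B,n}=\#_B(\#_B-1)\cdots(\#_B-n+1)$ and $N_{B,0}=1$. Thus $N_{B,n}$ counts the ordered $n$-tuples of distinct particles in $B$, and
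\begin{equation}\label{binom}
\sum_{n\ge0}\frac{t^n}{n!}\,N_{B,n}=(1+t)^{\#_B}.
\end{equation}
The next statement is a signed version of the classical fact that void probabilities determine a simple point process \cite{DVJ}.

\begin{prop}\label{prop:red}
Let $\PP$ be a point process and $\ld$ a Borel function on $\R\times\Conf$. Suppose that for every bounded Borel set $B$
\begin{enumerate}
\item $(1+|\ld|)\,2^{\#_B}\in L^1_{loc}(\CC)$;
\item the relation \eqref{ibp} holds with $F=N_{B,n}$ for all $n\ge0$.
\end{enumerate}
Then \eqref{ibp} holds for all bounded Borel $F$. In particular, $\ld$ is the logarithmic derivative of $\PP$.
\end{prop}

\subsection{Determinantal processes with the division property}

Now let $\PP$ be determinantal with a real or complex kernel $\Pi$, that is,
$$
\rho_n(\x)=\det\big(\Pi(x_i,x_j)\big)_{i,j=1}^n,\qquad\text{in particular}\quad\rho(x)=\Pi(x,x).
$$
This is the expanded form of the definition by Fredholm determinants; see \cite{Sos,ST}. Put $U=\{a:\rho(a)>0\}$. Our hypotheses are those of \cite[Assumption~2]{BDO}.

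\begin{assu}\label{ass}\leavevmode
\begin{enumerate}
\item $\Pi$ is the kernel of the orthogonal projection $\mathcal P$ onto a closed subspace $L\subset L^2(\R)$.
\item Almost every $a\in U$ has the \emph{division property}: if $u\in L$ and $u(a)=0$, then $u(x)/(x-a)$ belongs to $L$.
\item $\Pi\in C^2(\R^2)$.
\item $\int_\R\rho(x)(1+x^2)^{-1}dx<\infty$.
\end{enumerate}
\end{assu}

As usual, elements of $L$ are identified with their continuous versions. The functions $k_y=\Pi(\cdot,y)$ lie in $L$, and $u(y)=\langle u,k_y\rangle$ for $u\in L$.\footnote{Put $k_{y,\varepsilon}=\mathcal P(\varepsilon^{-1}\I_{[y,y+\varepsilon]})$. Continuity of $\Pi$ gives $\langle k_{y,\varepsilon},k_{x,\eta}\rangle\to\Pi(x,y)$ as $\varepsilon,\eta\to0$. Hence $k_{y,\varepsilon}$ converges in $L$ to its pointwise limit $k_y$, and $y\mapsto k_y$ is norm continuous. By Lebesgue's differentiation theorem, $u(y)=\langle u,k_y\rangle$ almost everywhere.}
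The set $U$ is open. For $a\in U$ let $L^a=\{u\in L:u(a)=0\}$, the orthogonal complement of $k_a$ in $L$. The projection onto $L^a$ has the kernel
\begin{equation}\label{palm}
\Pi^a(x,y)=\Pi(x,y)-\frac{\Pi(x,a)\Pi(a,y)}{\Pi(a,a)}.
\end{equation}
Thus $k^a_y=\Pi^a(\cdot,y)$ is the projection of $k_y$ onto $L^a$, and $u(y)=\langle u,k_y^a\rangle$ for $u\in L^a$.

By the theorem of Shirai and Takahashi \cite{ST}, for almost every $a\in U$ the measure $\PP^a$ is the determinantal process with kernel $\Pi^a$. We use this version of $\PP^a$ for all $a\in U$. Its correlation functions are
\begin{equation}\label{schur}
\rho_n^a(\x)=\det\big(\Pi^a(x_i,x_j)\big)_{i,j=1}^n=\rho_{n+1}(a,\x)/\rho(a),
\end{equation}
the second equality being the Schur complement formula. Since $\rho^a_n(\x)$ is the Gram determinant of $k^a_{x_1},\dots,k^a_{x_n}$, Hadamard's inequality gives
\begin{equation}\label{had}
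0\le\rho_n^a(\x)\le\prod_j\rho_1^a(x_j)\le\prod_j\rho(x_j).
\end{equation}

For $a\in U$ and $R,\delta>0$ set
$$
h_a(y)=\frac2{a-y},\qquad h_a^{R,\delta}(y)=h_a(y)\,\I_{\{|y|<R,\ |y-a|>\delta\}},\qquad S_a^{R,\delta}(X)=\sum_{y\in X}h_a^{R,\delta}(y).
$$
A variance estimate (Lemma~\ref{lem:S}) shows that the limit
\begin{equation}\label{Sbar}
\ov S_a=\lim_{R\to\infty,\ \delta\to0}\ov S_a^{R,\delta},\qquad\text{where}\quad \ov S_a^{R,\delta}=S_a^{R,\delta}-\E^aS_a^{R,\delta},
\end{equation}
exists in $L^2(\PP^a)$, uniformly for $a$ in bounded subsets of $U$.

\begin{theo}[Bufetov--Dymov--Osada]\label{thm:main}
Under Assumption~\ref{ass} the process $\PP$ has a logarithmic derivative, given $\CC$-almost everywhere by
$$
\ld(a,X)=\frac{d}{da}\ln\rho(a)+\ov S_a(X).
$$
\end{theo}

The measure $\CC$ is carried by $U\times\Conf$, so the values of $\ld$ for $a\notin U$ are irrelevant. The test functions $\psi$ in \eqref{ibp} need not be supported in $U$.

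\section{Proofs of the results}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:red}}

Fix $\psi\in C_0^\infty(\R)$. We must show that the finite signed measure
$$
\nu(Z)=\int_{\R\times Z}\big(\psi'(a)+\psi(a)\,\ld(a,X)\big)\,d\CC,\qquad Z\subset\Conf,
$$
is zero. For $t=-1$ the series \eqref{binom} sums to the indicator of $\{\#_B=0\}$. Its partial sums are bounded by $2^{\#_B}$, which is $|\nu|$-integrable by the first hypothesis. Each term has $\nu$-integral zero by the second hypothesis. Hence $\nu(\#_B=0)=0$.

The events $\{\#_B=0\}$ are closed under finite intersections and include the whole space. They generate the Borel $\sigma$-algebra: if a half-open interval $J$ is cut into $2^k$ equal parts, the number of occupied parts tends to $\#_J$ as $k\to\infty$. By Dynkin's lemma, $\nu=0$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

For $a\in U$, $n\ge1$, $\x\in\R^n$ and $y\in\R$ put
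$$
q^a(\x,y)=\rho^a_n(\x)\rho_1^a(y)-\rho^a_{n+1}(\x,y).
$$
The division property is used only in the following statement, which we prove in Section~\ref{sec:key}.

\begin{prop}\label{prop:key}
Let $a\in U$ have the division property, and let $\x\in(\R\setminus\{a\})^n$. Then $q^a(\x,\cdot)\ge0$, $\int_\R q^a(\x,y)\,dy=n\rho_n^a(\x)$, and
\begin{equation}\label{key}
\partial_a\rho_n^a(\x)=\rho_n^a(\x)\sum_{j=1}^nh_a(x_j)-\int_\R h_a(y)\,q^a(\x,y)\,dy.
\end{equation}
\end{prop}

We verify the two hypotheses of Proposition~\ref{prop:red} for $\ld=\rho'/\rho+\ov S_a$. By \eqref{binom} and \eqref{had}, $\E^a4^{\#_B}\le\exp(3\int_B\rho)$. The Cauchy--Schwarz inequality then gives
$$
\rho(a)\,\E^a\big[(1+|\ld(a,\cdot)|)\,2^{\#_B}\big]\le\Big(\rho(a)+|\rho'(a)|+\rho(a)\|\ov S_a\|_{L^2(\PP^a)}\Big)\exp\Big(\frac32\int_B\rho\Big).
$$
By Lemma~\ref{lem:S} the right-hand side is bounded on bounded subsets of $U$, so the first hypothesis holds.

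For the second, let $N=N_{B,n}$ with $n\ge1$, and let $a\in U$ have the division property. The product $NS_a^{R,\delta}$ is the sum of $h_a^{R,\delta}(y)$ over distinct $x_1,\dots,x_n\in X\cap B$ and all $y\in X$. The terms in which $y$ is one of the $x_j$ are averaged by $\rho_n^a$, and the others by $\rho^a_{n+1}$. After subtracting $\E^aN\cdot\E^aS_a^{R,\delta}$ we get
$$
\E^a\big[N\ov S_a^{R,\delta}\big]=\int_{B^n}\Big(\rho_n^a(\x)\sum_{j=1}^nh_a^{R,\delta}(x_j)-\int_\R h_a^{R,\delta}(y)\,q^a(\x,y)\,dy\Big)\,d\x .
$$
Let $R\to\infty$ and $\delta\to0$, with $a$ fixed. On the left we use \eqref{Sbar} and $N\in L^2(\PP^a)$. On the right we use dominated convergence, with $|h_a^{R,\delta}|\le1+h_a^2$. Indeed, $V(a):=\int h_a^2\rho_1^a$ is finite by Lemma~\ref{lem:S}. So $(1+h_a(x_j)^2)\rho_n^a(\x)$ is integrable on $B^n$ by \eqref{had}, while $0\le q^a(\x,y)\le\rho_n^a(\x)\rho_1^a(y)$ gives
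$$
\int_\R\big(1+h_a(y)^2\big)\,q^a(\x,y)\,dy\le\big(n+V(a)\big)\rho_n^a(\x).
$$
By \eqref{key}, the limiting identity is
\begin{equation}\label{cov}
\E^a\big[N\ov S_a\big]=\int_{B^n}\partial_a\rho_n^a(\x)\,d\x .
\end{equation}

Now consider $m(a)=\int_{B^n}\rho_{n+1}(a,\x)\,d\x$, a nonnegative $C^1$ function on all of $\R$. By \eqref{schur} and \eqref{cov}, for almost every $a\in U$
$$
m(a)=\rho(a)\,\E^aN,\qquad m'(a)=\rho'(a)\,\E^aN+\rho(a)\,\E^a\big[N\ov S_a\big]=\rho(a)\,\E^a\big[N\,\ld(a,\cdot)\big].
$$
These relations also hold for $n=0$, with $m=\rho$, because $\E^a\ov S_a=0$. If $a\notin U$, then $k_a=0$ and so $m(a)=0$. Such a point is a minimum of $m$, hence $m'(a)=0$ too. Therefore, for $\psi\in C_0^\infty(\R)$,
$$
\int\psi'N\,d\CC=\int_\R\psi'm\,da=-\int_\R\psi\,m'\,da=-\int\psi N\,\ld\,d\CC .
$$
This is the second hypothesis, and the theorem follows. \qed

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:key}

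By \eqref{schur}, the function $b\mapsto\rho_n^b(\x)$ is nonnegative and differentiable on $U$. If $k^a_{x_1},\dots,k^a_{x_n}$ are linearly dependent, then $\rho_n^a(\x)$ and $\rho_{n+1}^a(\x,\cdot)$ vanish. So does $\partial_a\rho_n^a(\x)$, being a derivative at a minimum, and all the assertions are trivial.

Otherwise, let $e_1,\dots,e_n$ be an orthonormal basis of their span $H\subset L^a$. Note that $\langle e_i,k_y^a\rangle=e_i(y)$. When the vector $k_y^a$ is added to the family $k^a_{x_1},\dots,k^a_{x_n}$, the Gram determinant is multiplied by $\operatorname{dist}(k_y^a,H)^2=\rho_1^a(y)-\sum_i|e_i(y)|^2$. Hence
\begin{equation}\label{gram}
\rho_n^a(\x)=\big|\det\big(e_i(x_j)\big)\big|^2,\qquad q^a(\x,y)=\rho_n^a(\x)\sum_{i=1}^n|e_i(y)|^2 ,
\end{equation}
which proves the first two assertions.

For $b\in U$ put
$$
g_b(y)=\frac{y-b}{y-a}=1+\frac{b-a}2\,h_a(y).
$$
The division property gives $h_ae_i\in L$. So $g_be_i$ lies in $L$, and it vanishes at $b$. Thus $g_be_i\in L^b$ and $\langle g_be_i,k^b_{x_j}\rangle=g_b(x_j)e_i(x_j)$. The Cauchy--Schwarz inequality for $u_1\wedge\dots\wedge u_n$ and $v_1\wedge\dots\wedge v_n$ reads
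$$
\big|\det\langle u_i,v_j\rangle\big|^2\le\det\langle u_i,u_j\rangle\,\det\langle v_i,v_j\rangle .
$$
Taking $u_i=g_be_i$ and $v_j=k^b_{x_j}$, and using \eqref{gram}, we obtain
\begin{equation}\label{CS}
\rho_n^a(\x)\prod_{j=1}^ng_b(x_j)^2\le\rho_n^b(\x)\,\det\langle g_be_i,g_be_j\rangle,\qquad b\in U.
\end{equation}
Here
$$
\langle g_be_i,g_be_j\rangle=\delta_{ij}+(b-a)\langle h_ae_i,e_j\rangle+\tfrac14(b-a)^2\langle h_ae_i,h_ae_j\rangle .
$$
So both sides of \eqref{CS} are differentiable in $b$, and they are equal at the interior point $b=a$ of $U$. Their derivatives at this point must coincide:
$$
\rho_n^a(\x)\sum_{j=1}^nh_a(x_j)=\partial_a\rho_n^a(\x)+\rho_n^a(\x)\sum_{i=1}^n\langle h_ae_i,e_i\rangle .
$$
By \eqref{gram}, this is \eqref{key}. \qed

\appendix
\section{Regularization of the additive functional}\label{sec:app}

As in \cite{Buf,BDO}, the limit \eqref{Sbar} is obtained by estimating a variance. We give the full argument.

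\begin{lem}\label{lem:S}
Under Assumption~\ref{ass}, the function $V(a)=\int_\R h_a^2\rho_1^a\,dy$ is bounded on bounded subsets of $U$. The limit \eqref{Sbar} exists in $L^2(\PP^a)$, uniformly on such subsets. It satisfies $\E^a\ov S_a=0$ and $\E^a|\ov S_a|^2\le2V(a)$, and it has a version that is Borel in $(a,X)$.
\end{lem}

\begin{proof}
Since $k_y^a$ is also the projection of $k_y-k_a$ onto $L^a$,
$$
\rho_1^a(y)=\|k_y^a\|^2\le\|k_y-k_a\|^2=\int_a^y\!\!\int_a^y\partial_s\partial_t\Pi(s,t)\,ds\,dt .
$$
Let $T\ge1$ and $a\in U\cap[-T,T]$. For $|y|\le2T$ the last expression is $O((y-a)^2)$, with a constant depending only on $T$ and $\Pi$. For $|y|>2T$ we have $\rho_1^a(y)\le\rho(y)$ and $|y-a|\ge|y|/2$. Together these bounds give
$$
h_a(y)^2\rho_1^a(y)\le C_T\,w(y),\qquad w(y)=\frac{1+\rho(y)}{1+y^2}.
$$
The function $w$ is continuous and, by Assumption~\ref{ass}(4), integrable. This proves the claim about $V$.

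Let $f$ be a real bounded Borel function with compact support. The formulas for $\rho_1^a$ and $\rho_2^a$ give
$$
\operatorname{Var}_{\PP^a}\sum_{y\in X}f(y)=\int f^2\rho_1^a\,dy-\iint f(x)f(y)|\Pi^a(x,y)|^2\,dx\,dy\le2\int f^2\rho_1^a\,dy,
$$
because $2|f(x)f(y)|\le f(x)^2+f(y)^2$ and $\int|\Pi^a(x,y)|^2dx=\rho_1^a(y)$. Applying this to the functions $h_a^{R,\delta}$ and their differences, we see that the family $\ov S_a^{R,\delta}$ is Cauchy in $L^2(\PP^a)$. Its limit has mean zero and second moment at most $2V(a)$, and
$$
\E^a\big|\ov S_a-\ov S_a^{R,\delta}\big|^2\le2C_T\Big(\int_{|y|\ge R}w\,dy+\int_{|y-a|\le\delta}w\,dy\Big).
$$
The right-hand side tends to zero uniformly in $a\in U\cap[-T,T]$.

Finally, take $\delta_k=2^{-k}$ and $R_k$ with $\int_{|y|\ge R_k}w\,dy\le2^{-k}$. The bounds above are then summable in $k$, so $\ov S_a^{R_k,\delta_k}\to\ov S_a$ holds $\PP^a$-almost surely for every $a\in U$. Hence $\limsup_k\ov S_a^{R_k,\delta_k}(X)$ is the required Borel version.
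\end{proof}

\end{document}
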